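\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\UH}{\overline{\mathbf{U}}{}^{H}_q}
\newcommand{\Mod}{\UH\text{-}\mathbf{Mod}}
\newcommand{\Web}{\mathbf{Web}_r}
\newcommand{\Webf}{\mathbf{Web}_r^{f}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\I}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\webpic}[1]{\begin{tikzpicture}[baseline=12pt,font=\tiny]#1\end{tikzpicture}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

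\begin{document}

\title{Webs with complex labels and unrolled quantum $\sltwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the monoidal category generated by the vector representation and the typical modules of unrolled quantum $\sltwo$ at $q=e^{\pi i/r}$, for every $r\geq 2$. Up to direct sums and summands, this category contains all projective weight modules, so the presentation covers the non-semisimple part of the theory. The morphisms are trivalent webs whose edges carry complex labels, and no $6j$-symbols occur in the relations. As a consequence we obtain a complete planar skein calculus for the colored Alexander invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein relations and non-semisimple link invariants}

The Jones polynomial can be computed by resolving crossings and removing circles. Behind this is a presentation, going back to Rumer, Teller and Weyl~\cite{rtw}: the \textit{Temperley--Lieb category} describes all intertwiners between tensor powers of the vector representation of quantum $\sltwo$. Kuperberg~\cite{kup} posed the problem of finding such presentations for other quantum groups and solved it in rank two. Further cases can be found in~\cite{ckm} and~\cite{ber}. For $\sltwo$ and generic $q$, the \textit{symmetric webs} of Rose and Tubbenhauer~\cite{rt} give a second presentation, in which each simple module has its own strand.

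At a root of unity, $\sltwo$ produces another family of invariants. These are the \textit{colored Alexander invariants} of Akutsu, Deguchi and Ohtsuki~\cite{ado}, the $3$-manifold invariants of Costantino, Geer and Patureau-Mirand~\cite{cgp1}, and the associated field theories~\cite{bcgp}. They are built from the \textit{typical modules} of the \textit{unrolled quantum group}. These modules have non-integral weights, so Temperley--Lieb diagrams do not reach them. In this article we solve Kuperberg's problem for them.

Let us indicate what was known. Viro~\cite{viro} studied the invariants of trivalent graphs which arise at a fourth root of unity. Costantino and Murakami~\cite{cm} treated all $r$ and found fusion and recoupling formulas for graphs with typical colors. These formulas require the two fused colors to have a non-integral sum, and the excluded case is exactly where semisimplicity fails. For integral weights, Moore~\cite{moore} described intertwiners of the restricted quantum group diagrammatically. Blanchet, De Renzi and Murakami~\cite{bdm} extended the Temperley--Lieb category to obtain a full functor to modules of the small quantum group. For Verma modules at generic $q$, see~\cite{ilz} and~\cite{ltv}. To our knowledge, no complete set of relations for tensor products of typical modules has been given before.

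\subsection{A reminder on typical modules}\label{sub-reminder}

Fix $r\geq 2$. For $z\in\C$ and $0\leq j\leq r-1$ we write
\[
q^z=e^{\pi i z/r},\qquad [z]=\frac{q^z-q^{-z}}{q-q^{-1}},\qquad
\qbin{z}{j}=\frac{[z][z-1]\cdots[z-j+1]}{[j]!}.
\]
Note that $[z]=0$ if and only if $z\in r\Z$.

The algebra $\UH$ is generated by $E,F,H,K^{\pm1}$, subject to $E^r=F^r=0$, $HK=KH$ and
\[
KE=q^2EK,\quad KF=q^{-2}FK,\quad [H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=\tfrac{K-K^{-1}}{q-q^{-1}}.
\]
It is a Hopf algebra with $H$ primitive, $K$ group-like and
\[
\Delta(E)=1\ot E+E\ot K,\qquad \Delta(F)=K^{-1}\ot F+F\ot 1.
\]
Let $\Mod$ be the category of finite-dimensional modules on which $H$ is diagonalizable and $K=q^H$.

For $a\in\C\setminus\Z$, the \textit{typical module}\footnote{It is called $V_{a-r+1}$ in~\cite{cgp2}.} $S_a$ has a basis $w_0,\dots,w_{r-1}$ with
\begin{equation}\label{eq-action}
Hw_i=(a-2i)w_i,\qquad Ew_i=[i]w_{i-1},\qquad Fw_i=[a-i]w_{i+1},
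\end{equation}
where $w_r=0$. For $a=k\in\{0,\dots,r-1\}$, the same formulas define a simple module $L_k$ with basis $w_0,\dots,w_k$. We set $S_1=L_1$.

We use the following fact from~\cite{cgp2}: \textit{the typical modules are simple, and every object of $\Mod$ without integral weights is a direct sum of typical modules.} In particular, typical modules are projective. Put $a^*=2r-2-a$. Comparing weights gives, for $a,b,a+b\notin\Z$,
\begin{equation}\label{eq-cg}
S_a^*\cong S_{a^*},\qquad S_a\ot S_1\cong S_1\ot S_a\cong S_{a+1}\oplus S_{a-1},\qquad
S_a\ot S_b\cong\bigoplus_{j=0}^{r-1}S_{a+b-2j}.
\end{equation}
If $a+b\in\Z$, then $S_a\ot S_b$ is projective, but not semisimple.

\subsection{Main result}

A \textit{label} is either a number in $\C\setminus\Z$, called \textit{thick}, or the number $1$, called \textit{thin}. A pair $(a,b)$ of labels is \textit{admissible} if $a+b$ is thick.

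\begin{definition}(\textbf{Free webs})
The objects of $\Webf$ are finite sequences of labels. Its morphisms are freely generated, as those of a strict $\C$-linear monoidal category, by the \textit{merges} and \textit{splits}
\[
m_{a,b}\colon(a,b)\to(a+b),\qquad s_{a,b}\colon(a+b)\to(a,b)\qquad\text{for $(a,b)$ admissible},
\]
and by the \textit{caps} and \textit{cups}
\[
\cap\colon(1,1)\to\varnothing,\quad \cup\colon\varnothing\to(1,1),\quad
\cap_a\colon(a,a^*)\to\varnothing,\quad \cup_a\colon\varnothing\to(a^*,a)\qquad\text{for $a$ thick}.
\]
A \textit{web} is a composite of tensor products of generators and identities. An object is \textit{thick} if at least one of its labels is.
\end{definition}

Composition is written as a product, pictures are read upwards, and subscripts are dropped when the boundary determines them. For thick $a,b$ we define the \textit{turnbacks}
\begin{align*}
u&=(m\ot\I)(\I\ot\cup)\colon(a-1)\to(a,1), & d&=(\I\ot\cap)(s\ot\I)\colon(a,1)\to(a-1),\\
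u'&=(\I\ot m)(\cup\ot\I)\colon(a-1)\to(1,a), & d'&=(\cap\ot\I)(\I\ot s)\colon(1,a)\to(a-1),
\end{align*}
and the \textit{rungs}
\[
U=(m\ot m)(\I\ot\cup\ot\I),\qquad D=(\I\ot\cap\ot\I)(s\ot s),\qquad N=(\I\ot m)(s\ot\I),
\]
in which a thin edge joins two thick ones:
\[
U=\webpic{\draw[very thick](0,0)node[below]{$a{-}1$}--(0,1)node[above]{$a$};
\draw[very thick](1.1,0)node[below]{$b{-}1$}--(1.1,1)node[above]{$b$};
\draw(0,.7)to[out=-60,in=240](1.1,.7);}\;,\qquad
D=\webpic{\draw[very thick](0,0)node[below]{$a$}--(0,1)node[above]{$a{-}1$};
\draw[very thick](1.1,0)node[below]{$b$}--(1.1,1)node[above]{$b{-}1$};
\draw(0,.3)to[out=60,in=120](1.1,.3);}\;,\qquad
N=\webpic{\draw[very thick](0,0)node[below]{$a{+}1$}--(0,1)node[above]{$a$};
\draw[very thick](1.1,0)node[below]{$b{-}1$}--(1.1,1)node[above]{$b$};
\draw(0,.3)--(1.1,.7);}\;.
\]
For $1\leq k\leq r-1$, let $JW_k\in\End(1^k)$ be the Jones--Wenzl projector~\cite{wenzl}, given by $JW_1=\I$ and
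\[
JW_{k+1}=JW_k\ot\I+\tfrac{[k]}{[k+1]}(JW_k\ot\I)(\I\ot\cup\cap)(JW_k\ot\I).
\]
We put $JW_0=\I_\varnothing$. Finally, let $P_a\in\End(a,1^{r-1})$ be the web which merges the thin strands into the thick one, one after another, and then splits them off again. Closing its thick strand on the left gives
\[
O_a=(\cap_{a^*}\ot\I)(\I\ot P_a)(\cup_a\ot\I)\in\End(1^{r-1}).
\]

\begin{definition}\label{defn-web}(\textbf{The web category})
The category $\Web$ is the quotient of $\Webf$ by the following local relations.
\begin{itemize}
\item \textit{Straightening}: both zigzag identities hold for $(\cap,\cup)$ and for each $(\cap_a,\cup_a)$, and
\begin{equation}\label{eq-circle}
\cap\cup=-[2].
\end{equation}
\item \textit{Digon removal} and \textit{associativity}, whenever all the vertices exist:
\begin{equation}\label{eq-assoc}
ms=\I,\qquad m(m\ot\I)=m(\I\ot m),\qquad (s\ot\I)s=(\I\ot s)s.
\end{equation}
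\item The \textit{Jones--Wenzl recursions}, for $a$ thick:
\begin{equation}\label{eq-jw}
s_{a,1}m_{a,1}=\I+\tfrac{[a]}{[a+1]}\,ud,\qquad s_{1,a}m_{1,a}=\I+\tfrac{[a]}{[a+1]}\,u'd'.
\end{equation}
\item The \textit{switches}, for $a$ thick:
\begin{equation}\label{eq-switch}
\begin{aligned}
s_{1,a}m_{a,1}&=(\I\ot m_{a-1,1})(s_{1,a-1}\ot\I)+\tfrac{1}{[a+1]}\,u'd,\\
s_{a,1}m_{1,a}&=(m_{1,a-1}\ot\I)(\I\ot s_{a-1,1})+\tfrac{1}{[a+1]}\,ud'.
\end{aligned}
\end{equation}
\item \textit{Truncation} and the \textit{dumbbell relation}, for $a,b,a+b$ thick:
\begin{equation}\label{eq-dumb}
U^r=0,\qquad D^r=0,\qquad
s_{a,b}m_{a,b}=\sum_{j=0}^{r-1}\qbin{a}{j}\qbin{b}{j}\qbin{a+b}{j}^{-1}U^jD^j,
\end{equation}
where $U^r$ ends in $(a,b)$ and $D^r$ starts in $(a,b)$.
\item The \textit{rotations}, for $a$ thick and for $a,b,a+b$ thick, respectively:
\begin{align}
(\I\ot\cap_{a+1})(u'\ot\I)&=(\cap_a\ot\I)(\I\ot u)&&\text{on }(a,(a+1)^*),\label{eq-rot1}\\
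(\I\ot\cap_b)(s_{a,b}\ot\I)&=\qbin{b^*}{r-1}\,mD^{r-1}&&\text{on }(a+b,b^*).\label{eq-rot2}
\end{align}
\item \textit{Thick circle removal}, for $a$ thick:
\begin{equation}\label{eq-thickcircle}
\cap_{a^*}\cup_a=0,\qquad O_a=r\,\frac{q^a-q^{-a}}{q^{ra}-q^{-ra}}\,JW_{r-1}.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
Taking merges and splits as generators, with the Jones--Wenzl recursion as a relation among them, is the approach of~\cite{rt}, where the vertices are normalized differently. For positive integral labels and generic $q$, the formulas~\eqref{eq-jw}, \eqref{eq-switch} and the dumbbell relation are familiar expansions of Jones--Wenzl projectors, compare~\cite{fk} and~\cite{kl}. In that setting one proves completeness by decomposing each edge into thin ones. An edge with a non-integral label has no such decomposition, so we need a different argument.
\end{remark}

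\begin{theorem}\label{thm-main}
There is a fully faithful monoidal functor
\[
\Gamma\colon\Web\to\Mod,\qquad (a_1,\dots,a_k)\mapsto S_{a_1}\ot\cdots\ot S_{a_k}.
\]
It identifies the additive Karoubi envelope of $\Web$ with the full subcategory of direct sums of projective modules and copies of $L_0,\dots,L_{r-2}$.
\end{theorem}

In particular, the relations are complete for objects such as $(a,a^*)$, whose labels cannot be merged. For modules without integral weights, direct sums suffice and no idempotents are needed, by the fact recalled in Subsection~\ref{sub-reminder}.

We prove Theorem~\ref{thm-main} in Section~\ref{sec-proofs}. We place a strand with a generic label to the left of a given web, and show that the web then acts on fusion trees by a matrix of scalars. Afterwards we remove the extra strand. Tensoring with a generic module is a standard device in the theory of modified traces~\cite{gpt,cgp1}, and showing that a set of trees is stable under the generators is in the spirit of Elias' light ladders~\cite{elias}. In Section~\ref{sec-links} we turn to the braiding and to link invariants.

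\section{The proofs}\label{sec-proofs}

\subsection{Fusion of two strands}\label{sub-fusion}

Omit the thick caps and cups for the moment. The remaining relations, up to and including~\eqref{eq-dumb}, are invariant under the \textit{flip}, which reverses composition and exchanges $m\leftrightarrow s$ and $\cap\leftrightarrow\cup$. Hence we may flip any identity derived from them. The definitions and the thin zigzag identities give
\begin{equation}\label{eq-zig}
\begin{gathered}
(d\ot\I)(\I\ot\cup)=s,\qquad (\I\ot\cap)(u\ot\I)=m,\qquad N=(d\ot\I)(\I\ot u'),\\
U=(\I\ot m)(u\ot\I)=(m\ot\I)(\I\ot u'),\qquad D=(d\ot\I)(\I\ot s).
\end{gathered}
\end{equation}
The next two lemmas use only the thin zigzag identities and~\eqref{eq-circle}--\eqref{eq-jw}.

\begin{lemma}\label{lem-thin}
Let $a$ be thick. For the turnbacks to and from $(a,1)$ we have
\[
du=-\tfrac{[a+1]}{[a]}\,\I,\qquad mu=0,\qquad ds=0.
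\]
The same holds for $u'$ and $d'$.
\end{lemma}

\begin{proof}
By~\eqref{eq-zig} and digon removal,
\begin{equation}\label{eq-trace}
(\I\ot\cap)(ud\ot\I)(\I\ot\cup)=ms=\I.
\end{equation}
Since $du=(\I\ot\cap)(s_{a-1,1}m_{a-1,1}\ot\I)(\I\ot\cup)$, the recursion~\eqref{eq-jw} gives $du=-[2]+\frac{[a-1]}{[a]}=-\frac{[a+1]}{[a]}$. Multiplying~\eqref{eq-jw} by $m$ on the left gives $mud=0$. As $du$ is invertible, $mu=0$, and $ds=0$ is its flip. The primed statements are mirror images of these.
\end{proof}

\begin{lemma}\label{lem-UD}
Let $a,b,a+b$ be thick. Then $m_{a,b}U=0$ and $Ds_{a,b}=0$. Moreover, if $j\geq1$ and $U^j$ ends in $(a,b)$, then
\begin{equation}\label{eq-UD}
DU^j=-\frac{[j][a+b-j+1]}{[a][b]}\,U^{j-1}+\frac{[a-j][b-j]}{[a][b]}\,U^jD.
\end{equation}
\end{lemma}

\begin{proof}
Associativity gives $mU=m(\I\ot m)(u\ot\I)=m(mu\ot\I)=0$, and $Ds=0$ is the flip.

Next, we expand both dumbbells in $DU=(\I\ot\cap\ot\I)(sm\ot sm)(\I\ot\cup\ot\I)$ by~\eqref{eq-jw}. Put $\alpha=\frac{[a-1]}{[a]}$ and $\beta=\frac{[b-1]}{[b]}$. By~\eqref{eq-trace} and its mirror image, the four terms add up to
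\[
DU=(-[2]+\alpha+\beta)\,\I+\alpha\beta\,UD=-\frac{[a+b]}{[a][b]}\,\I+\alpha\beta\,UD.
\]
This is the case $j=1$. The general case follows by induction from $[z]+[j-1][z-j]=[j][z-j+1]$.
\end{proof}

\begin{definition}(\textbf{Fusion vertices})
Let $(a,b)$ be admissible. We define
\[
Y_j\colon(a+b-2j)\to(a,b)\qquad\text{and its flip}\qquad Y^j\colon(a,b)\to(a+b-2j)
\]
as follows. If $a,b$ are thick, then $Y_j=U^js$ for $0\leq j\leq r-1$. Otherwise $j\in\{0,1\}$, with $Y_0=s$, and $Y_1$ is $u$ or $u'$. We also put
\[
\theta_j=(-1)^j[j]!\prod_{l=0}^{j-1}\frac{[a+b-j-l+1]}{[a-l][b-l]}\neq0.
\]
\end{definition}

The two lemmas show that
\begin{equation}\label{eq-orth}
Y^jY_j=\theta_j\,\I\qquad\text{and}\qquad Y^iY_j=0\quad\text{for }i\neq j.
\end{equation}
Indeed, for thick $a,b$ one applies~\eqref{eq-UD} repeatedly, and uses $Ds=0$ and $mU=0$.

\begin{lemma}\label{lem-fusion}
For $(a,b)$ admissible we have $\I_{(a,b)}=\sum_j\theta_j^{-1}Y_jY^j$.
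\end{lemma}

\begin{proof}
If one label is thin, this is~\eqref{eq-jw}. Otherwise the dumbbell relation expresses $\I$ as $sm$ plus a combination of the $U^jD^j$ with $j\geq1$. Substitute the same expression into the middle of each $U^jD^j$, and repeat. Since $D^r=0$, we arrive at $\I=\sum_{j<r}x_jY_jY^j$ with scalars $x_j$. By~\eqref{eq-orth} we have $x_jY_j=\theta_j^{-1}Y_j$.
\end{proof}

\subsection{The functor $\Gamma$}

We now specify $\Gamma$ on generators. The merge is sent to
\[
w_i\ot w_j\mapsto q^{i(b-j)}w_{i+j},
\]
where $w_l=0$ for $l\geq r$. It is an intertwiner by~\eqref{eq-action} and the identity $q^y[x]+q^{-x}[y]=[x+y]$. The split is sent to the intertwiner with $w_0\mapsto w_0\ot w_0$. For the thin cup and cap we use the formulas of~\cite{rt}:
\[
\cup=w_0\ot w_1-q^{-1}w_1\ot w_0,\qquad \cap(w_0\ot w_1)=-q,\qquad \cap(w_1\ot w_0)=1.
\]
The thick cap $\cap_a$ is sent to the invariant pairing on $S_a\ot S_{a^*}$ with $w_0\ot w_{r-1}\mapsto(-q)^{r-1}$. It is non-degenerate by~\eqref{eq-cg}, and $\cup_a$ is sent to its copairing. In computations we suppress $\Gamma$ from the notation.

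\begin{lemma}\label{lem-functor}
These assignments define a monoidal functor $\Gamma\colon\Web\to\Mod$.
\end{lemma}

\begin{proof}
\underline{Straightening, digons and associativity.} The thin zigzag identities and~\eqref{eq-circle} are immediate, and the thick zigzag identities hold by construction. Each relation in~\eqref{eq-assoc} compares two maps to or from the simple summand of top weight, which has multiplicity one. Both maps agree on the top weight vector.

\medskip\noindent\underline{Recursions and switches.} The module $S_a\ot S_1$ is generated by $w_0\ot w_0$ and $w_0\ot w_1$, and $S_1\ot S_a$ is generated by $w_0\ot w_0$ and $w_1\ot w_0$. Both sides of~\eqref{eq-jw} and~\eqref{eq-switch} send $w_0\ot w_0$ to $w_0\ot w_0$. For the second generator we use
\begin{gather*}
s_{a,b}(w_1)=\tfrac{[a]}{[a+b]}\,w_1\ot w_0+\tfrac{q^{-a}[b]}{[a+b]}\,w_0\ot w_1,\qquad
d(w_0\ot w_1)=-qw_0,\qquad d'(w_1\ot w_0)=w_0,\\
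u(w_0)=w_0\ot w_1-q^{-1}w_1\ot w_0,\qquad u'(w_0)=q^{a-1}w_0\ot w_1-q^{-1}w_1\ot w_0,
\end{gather*}
where $u'$ ends in $(1,a)$. All four relations then reduce to $[a+1]=q[a]+q^{-a}=q^{-1}[a]+q^a$.

\medskip\noindent\underline{Truncation and dumbbells.} By~\eqref{eq-cg}, the modules $S_a\ot S_b$ and $S_{a-r}\ot S_{b-r}$ have no common summand. Hence $U^r=0$ and $D^r=0$.

Write the right-hand side of the dumbbell relation as $\Pi=\sum_jc_jU^jD^j$, so that
\[
c_0=1,\qquad [j+1][a+b-j]\,c_{j+1}=[a-j][b-j]\,c_j.
\]
By what we have checked so far, Lemma~\ref{lem-UD} and~\eqref{eq-orth} hold for the intertwiners. By~\eqref{eq-UD}, the sum $D\Pi$ telescopes to a multiple of $U^{r-1}D^r=0$. Moreover, $m\Pi=m$. Thus $Y^i\Pi=Y^ism$ for all $i$. By~\eqref{eq-orth} the $Y^i$ map onto the $r$ different summands of $S_a\ot S_b$, so $\Pi=sm$.

\medskip\noindent\underline{Rotations.} By~\eqref{eq-cg} and duality, each relation takes place in a one-dimensional $\Hom$-space. We evaluate on $w_0\ot w_{r-1}$. Since $u(w_{r-1})=-q^{-1}w_{r-1}\ot w_1$, both sides of~\eqref{eq-rot1} give $-q^{-1}(-q)^{r-1}w_1$.

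Applying $F^j$ to $w_0\ot w_0$ shows that the coefficient of $w_1\ot w_{j-1}$ in $s_{1,c-1}(w_j)$ is $[j]/[c]$. So, if the right strand has label $c$, then
\[
D(w_0\ot w_j)=-q\,\tfrac{[j]}{[c]}\,w_0\ot w_{j-1}.
\]
Hence both sides of~\eqref{eq-rot2} give $(-q)^{r-1}w_0$.

\medskip\noindent\underline{Thick circles.} Let $\gamma_i(a)=\cap_a(w_i\ot w_{r-1-i})$. Invariance under $E$ gives $\gamma_{i+1}(a)=-q^{2i-a}\gamma_i(a)$. We have $\cup_a=\sum_i\gamma_i(a)^{-1}w_{r-1-i}\ot w_i$. Therefore, closing a strand labeled $a$ on the left amounts to taking a trace in which $w_i$ has the weight
\begin{equation}\label{eq-pivot}
\omega_i=\gamma_{r-1-i}(a^*)/\gamma_i(a)=q^{(r-1)a+2i}.
\end{equation}
Since $\sum_i\omega_i=0$, the thick circle vanishes.

By Lemma~\ref{lem-thin}, $O_a$ is killed by all thin caps and cups. So $O_a=JW_{r-1}O_aJW_{r-1}$. The image of $JW_{r-1}$ is the simple module $L_{r-1}$, so $O_a=\tau JW_{r-1}$ for some $\tau\in\C$. The coefficient of $w_i\ot w_0$ in $s_{c,1}(w_i)$ is $[c+1-i]/[c+1]$. Thus the diagonal entry of $P_a$ at $w_i\ot w_0^{\ot(r-1)}$ is
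\[
q^{i(r-1)}\prod_{p=1}^{r-1}\frac{[a+p-i]}{[a+p]}=q^{-i}\frac{[a]}{[a-i]},
\]
where we used $[z+r]=-[z]$. Finally, $\sum_{\zeta^r=1}\zeta/(1-\zeta x)=rx^{r-1}/(1-x^r)$ gives
\[
\tau=\sum_{i=0}^{r-1}\omega_i\,q^{-i}\frac{[a]}{[a-i]}
=q^{(r-2)a}(q^a-q^{-a})\sum_{i=0}^{r-1}\frac{q^{2i}}{1-q^{2i}q^{-2a}}
=r\,\frac{q^a-q^{-a}}{q^{ra}-q^{-ra}}.\qedhere
\]
\end{proof}

\subsection{Webs act on fusion trees}\label{sub-trees}

Fix a countable subgroup $\Lambda\subset\C$ containing $\Z$. A number outside $\Lambda$ is called \textit{generic}. Every pair consisting of a generic label and a label in $\Lambda$ is admissible, and its sum is again generic.

Let $\delta$ be generic and let $X=(x_1,\dots,x_k)$ have labels in $\Lambda$. A \textit{tree} for $(\delta,X)$ is a composite of fusion vertices
\[
T=(Y_{j_1}\ot\I)(Y_{j_2}\ot\I)\cdots Y_{j_k}\colon(c)\to(\delta,X),
\]
in which $Y_{j_l}$ splits off the strand $x_l$. For $k=0$ the only tree is $\I_\delta$. Let $T^*$ be the flip of $T$. By~\eqref{eq-orth} and Lemma~\ref{lem-fusion}, there are scalars $\theta_T\neq0$ with
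\begin{equation}\label{eq-trees}
T^*T=\theta_T\,\I,\qquad T'^*T=0\quad(T'\neq T),\qquad \I_{(\delta,X)}=\sum_T\theta_T^{-1}TT^*.
\end{equation}

\begin{definition}(\textbf{Tame morphisms})
A morphism $g\colon X\to X'$ is \textit{tame} if $(\I_\delta\ot g)T$ is a linear combination of trees, for every generic $\delta$ and every tree $T$ for $(\delta,X)$.
\end{definition}

By~\eqref{eq-trees}, this says that each $T'^*(\I_\delta\ot g)T$ is a multiple of an identity, and is zero if its two boundary labels differ. That condition is invariant under the flip. Linear combinations and composites of tame morphisms are tame. If $g$ is tame, then so is $\I\ot g\ot\I$, because $g$ only meets a consecutive group of vertices of a tree, and these form a tree with a generic left label.

\begin{proposition}\label{prop-tame}
Every web with labels in $\Lambda$ is tame.
\end{proposition}

\begin{proof}
It suffices to treat the generators. The first four steps below use only flip-invariant relations, so they also cover the thin cup and all splits. Throughout, the left label is generic. Note that $UY_j=Y_{j+1}$ for $j<r-1$, and that $UY_{r-1}=0$ by truncation.

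\medskip\noindent\underline{Thin caps.} We have $(\I\ot\cap)(s\ot\I)=d$ and $(\I\ot\cap)(u\ot\I)=m$. The claim follows from~\eqref{eq-orth}.

\medskip\noindent\underline{The merges $m_{1,b}$.} The trees for $(\delta,1,b)$ are $(u\ot\I)Y_j$ and $(s\ot\I)Y_j$. The merge sends them to $UY_j$ and $NY_j$. We have $Ns=s$ by~\eqref{eq-assoc}. Moreover, \eqref{eq-zig}, \eqref{eq-jw} and $mu'=0$ give
\[
NU=(\I\ot m)(s_{\delta,1}m_{\delta,1}\ot\I)(\I\ot u')
=\tfrac{[\delta]}{[\delta+1]}(\I\ot m)(ud\ot\I)(\I\ot u')=\tfrac{[\delta]}{[\delta+1]}\,UN.
\]
By induction,
\begin{equation}\label{eq-N}
NY_j\in\C Y_j.
\end{equation}

For the remaining merges $m_{b,x}$ the label $b$ is thick, and the trees are $(U^is\ot\I)Y_j$. Associativity gives
\begin{equation}\label{eq-slide}
(\I\ot m_{b,x})(U\ot\I)=U(\I\ot m_{b-1,x}),
\end{equation}
so we may assume that $i=0$. It remains to show that
\[
G=(\I\ot m_{b,x})(s_{\delta,b}\ot\I)\qquad\text{satisfies}\qquad GY_j\in\C Y_j.
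\]
For $j=0$ this is~\eqref{eq-assoc}, which gives $Gs=s$.

\medskip\noindent\underline{The merges $m_{b,1}$.} We have to consider $Gu$. First, $mGu=mu=0$ by~\eqref{eq-assoc}. Next, \eqref{eq-zig} and the first switch give
\[
D(\I\ot m_{b,1})=(d\ot\I)(\I\ot s_{1,b}m_{b,1})=(\I\ot m_{b-1,1})(D\ot\I)+\tfrac{1}{[b+1]}N(\I\ot d).
\]
We compose this with $(s_{\delta,b}\ot\I)u$. The first term vanishes since $Ds=0$. Associativity gives $(\I\ot d)(s_{\delta,b}\ot\I)=s_{\delta,b-1}d$, so
\[
DGu=\tfrac{1}{[b+1]}Nsdu\in\C s.
\]
Hence $Y^1Gu$ is a scalar, and $Y^iGu=0$ for $i\neq1$. By Lemma~\ref{lem-fusion}, $Gu\in\C Y_1$.

Applying $G$ to the identity of Lemma~\ref{lem-fusion} for $(\delta+b,1)$, we also obtain
\begin{equation}\label{eq-leibniz}
s_{\delta,b+1}m_{\delta+b,1}=(\I\ot m_{b,1})(s_{\delta,b}\ot\I)+\lambda\,Usd
\end{equation}
for some $\lambda\in\C$ depending on the labels.

\medskip\noindent\underline{The merges $m_{b,x}$ with $x$ thick.} We have
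\[
GU=(\I\ot m_{b,x})(s_{\delta,b}m_{\delta+b-1,1}\ot\I)(\I\ot u').
\]
Insert~\eqref{eq-leibniz}, with $b-1$ in place of $b$. The first term gives $(\I\ot m_{b,x}U)(s\ot\I)$, which is zero by Lemma~\ref{lem-UD}. By~\eqref{eq-slide} and~\eqref{eq-zig}, the second term gives $\lambda UGN$. Therefore $GY_j=\lambda UGNY_{j-1}$. This lies in $\C Y_j$ by~\eqref{eq-N} and induction on $j$, carried out for all labels at once.

\medskip\noindent\underline{Thick caps.} We show by induction on $i$ that $(\I\ot\cap_a)(Y_i\ot\I)Y_j$ is zero or a multiple of an identity. For $i=0$ this follows from~\eqref{eq-rot2} and~\eqref{eq-orth}. For $i>0$, write $Y_i=(m\ot\I)(\I\ot u')Y_{i-1}$. Then~\eqref{eq-rot1} turns our web into
\[
m\,\Big(\big((\I\ot\cap_{a-1})(Y_{i-1}\ot\I)\big)\ot\I\Big)\,(\I\ot u)Y_j.
\]
We already know that $u$ is tame. So $(\I\ot u)Y_j$ is a combination of trees $(Y_{j'}\ot\I)Y_l$, in which $Y_l$ splits off the thin strand. By induction we are left with multiples of $mY_l$, and~\eqref{eq-orth} applies.

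\medskip\noindent\underline{Thick cups.} Let $\varepsilon$ be generic. By Lemma~\ref{lem-fusion},
\[
\I_\varepsilon\ot\cup_a=\sum_i\theta_i^{-1}(Y_i\ot\I)W_i,\qquad W_i=(Y^i\ot\I)(\I_\varepsilon\ot\cup_a).
\]
Here $W_i$ maps $(\varepsilon)$ to $(\delta,a)$, where $\delta=\varepsilon+a^*-2i$. The vertex $Y=Y_{r-1-i}$ has the same boundary. Since $\cap_a$ is tame, Lemma~\ref{lem-fusion} for $(\varepsilon,a^*)$ gives
\[
(\I\ot\cap_a)(Y\ot\I)=tY^i
\]
for some $t\in\C$. The zigzag identity now shows that $Y=tW_i$. We have $\Gamma(Y)\neq0$ by~\eqref{eq-orth}, so $t\neq0$. Thus $(Y_i\ot\I)W_i$ is a multiple of a tree.
\end{proof}

\subsection{A diagrammatic description of the module category}

Every object of $\Web$ has a left and a right dual, and $\Gamma$ is monoidal. So we may bend strands up or down when we ask whether $\Gamma$ is bijective on a $\Hom$-space.

\begin{proposition}\label{prop-thick}
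If $X$ or $X'$ is thick, then $\Gamma$ is bijective on $\Hom(X,X')$.
\end{proposition}

\begin{proof}
After bending, we may assume that $X=(a)$ for a thick label $a$. Let $\Lambda$ contain $a$ and the labels of $X'$, and let $\delta$ be generic. The web
\[
\iota=(\I_{\delta^*}\ot\I_\delta\ot m)(\I_{\delta^*}\ot\cup_{\delta^*}\ot\I)\,s_{\delta^*,a-\delta^*}\colon(a)\to(\delta^*,\delta,a)
\]
satisfies $(\cap_{\delta^*}\ot\I)\iota=ms=\I$. Hence
\begin{equation}\label{eq-cancel}
f=(\cap_{\delta^*}\ot\I)(\I_{\delta^*}\ot\I_\delta\ot f)\,\iota
\end{equation}
for every morphism $f$ with source $(a)$. The same formula holds for intertwiners with source $S_a$.

\medskip\noindent\underline{Full.} Let $\varphi\colon S_a\to\Gamma(X')$ be an intertwiner. By~\eqref{eq-trees} and Schur's lemma, $\I_{S_\delta}\ot\varphi$ is a combination of the $\Gamma(T'T^*)$, where $T$ and $T'$ are trees with the same bottom label. By~\eqref{eq-cancel}, $\varphi$ lies in the image of $\Gamma$.

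\medskip\noindent\underline{Faithful.} Let $\Gamma(f)=0$. Write $f$ as a combination of webs, and choose $\Lambda$ to contain all their labels. By Proposition~\ref{prop-tame}, each $T'^*(\I_\delta\ot f)T$ is zero or a multiple of an identity. Applying $\Gamma$ shows that all these multiples vanish. So $\I_\delta\ot f=0$ by~\eqref{eq-trees}, and $f=0$ by~\eqref{eq-cancel}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-main})]
We work in the additive Karoubi envelope of $\Web$. Let $\mathcal{I}$ be the class of summands of direct sums of thick objects. It is a tensor ideal. By Proposition~\ref{prop-thick}, $\Gamma$ is bijective on morphisms to or from objects of $\mathcal{I}$. The modules in $\Gamma(\mathcal{I})$ are projective. So are their duals, and hence these modules are also injective.

Let $\ell_k$ be the image of $JW_k$, so that $\Gamma(\ell_k)\cong L_k$. The scalar in~\eqref{eq-thickcircle} is non-zero, so $JW_{r-1}$ factors through a thick object, and $\ell_{r-1}\in\mathcal{I}$. The recursion for $JW_k$ gives $\ell_k\ot\ell_1\cong\ell_{k+1}\oplus\ell_{k-1}$ for $1\leq k\leq r-2$. It follows that every object of $\Web$ is a direct sum of an object of $\mathcal{I}$ and copies of $\ell_0,\dots,\ell_{r-2}$.

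\medskip\noindent\underline{Fully faithful.} After bending, only the spaces $\Hom(\varnothing,\ell_k)$ with $0\leq k\leq r-2$ remain. The webs without thick edges span $\C\,\I_\varnothing$ if $k=0$, and they vanish if $k>0$. This agrees with $\Hom(L_0,L_k)$. So it suffices to show that every $f\colon\varnothing\to\ell_k$ which factors through a thick object is zero.

Write $f=gh$ with $h\colon\varnothing\to X$ and $X$ thick, and fix a thick label $a$. The map $\Gamma(\cup_a)$ is a monomorphism and $\Gamma(X)$ is injective. By Proposition~\ref{prop-thick}, $h$ therefore factors through $\cup_a$. Thus
\[
f=g'\cup_a\qquad\text{with}\qquad g'\colon(a^*,a)\to\ell_k.
\]
If $k=0$, then $g'$ is a multiple of $\cap_{a^*}$, again by Proposition~\ref{prop-thick}. So $f=0$ by~\eqref{eq-thickcircle}.

Let $k>0$. The central element $(q-q^{-1})^2FE+qK+q^{-1}K^{-1}$ acts on $L_k$ by $2\cos(\pi(k+1)/r)$, which differs from its value on $L_0$. Project $S_{a^*}\ot S_a$ onto the generalized eigenspace for the latter value. By Proposition~\ref{prop-thick}, this projection comes from some $e\in\End(a^*,a)$, and we have $e\cup_a=\cup_a$ and $g'e=0$. Hence $f=0$.

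\medskip\noindent\underline{The essential image.} It remains to see that every indecomposable projective module $Q$ is a summand of a module in $\Gamma(\mathcal{I})$. The weights of $Q$ lie in one class modulo $\Z$. Choose a thick $a$ such that $S_{a^*}\ot Q$ has no integral weights. Then $S_{a^*}\ot Q$ is a direct sum of typical modules. The surjection $\cap_a\ot\I\colon S_a\ot S_{a^*}\ot Q\to Q$ splits, so $Q$ is a summand of a direct sum of modules $S_a\ot S_c$.
\end{proof}

\section{Colored Alexander invariants via webs}\label{sec-links}

\subsection{The braiding}

Recall from~\cite{cgp2} that $\Mod$ is a ribbon category with pivotal element $K^{1-r}$. Its braiding is the action of
\[
R=q^{H\ot H/2}\sum_{n=0}^{r-1}\frac{(q-q^{-1})^n}{[n]!}\,q^{n(n-1)/2}\,E^n\ot F^n,
\]
followed by the exchange of the two factors. By Theorem~\ref{thm-main}, it induces a braiding $\beta$ on $\Web$. For two thick labels, the following formula is a form of the crossing formula in~\cite{cm}.

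\begin{proposition}\label{prop-braid}
If $(a,b)$ is admissible, then
\[
\beta_{a,b}=\sum_j(-1)^jq^{\frac{ab}{2}-j(a+b-j+1)}\,\theta_j^{-1}\,Y_jY^j\colon(a,b)\to(b,a).
\]
If $a,b$ are thick and $a+b\in\Z$, choose thick $b',b''$ with $b'+b''=b$. Then $(a,b')$ and $(a,b'')$ are admissible, and
\[
\beta_{a,b}=(m_{b',b''}\ot\I)(\I\ot\beta_{a,b''})(\beta_{a,b'}\ot\I)(\I\ot s_{b',b''}).
\]
\end{proposition}

\begin{proof}
By Schur's lemma, $\beta_{a,b}Y_j$ is a multiple of the vertex $Y_j$ ending in $(b,a)$. The formula for the merge shows that, in $Y_j(w_0)\in S_a\ot S_b$, the coefficient of $w_j\ot w_0$ is $(-q)^{-j}$ and that of $w_0\ot w_j$ is $q^{j(b-j)}$. Only the term $n=0$ of $R$ contributes to the coefficient of $w_0\ot w_j$ in $\beta_{a,b}Y_j(w_0)$. So the multiple is
\[
q^{(a-2j)b/2}\,(-q)^{-j}\,q^{-j(a-j)},
\]
and Lemma~\ref{lem-fusion} gives the first formula. The second follows from digon removal and naturality.
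\end{proof}

\begin{example}
Let a thin circle link a strand labeled $a$ once. By Proposition~\ref{prop-braid}, the double crossing $\beta_{1,a}\beta_{a,1}$ equals $q^asm+q^{-a-2}\theta_1^{-1}ud$. We close the thin strand using Lemma~\ref{lem-thin} and~\eqref{eq-trace}, and obtain
\[
-q^a\frac{[a+2]}{[a+1]}-q^{-a-2}\frac{[a]}{[a+1]}=-(q^{a+1}+q^{-a-1}).
\]
\end{example}

\subsection{Links}

Let $L$ be a framed, oriented link whose components are colored by typical modules. Cutting open a component of color $S_a$ gives a $(1,1)$-tangle, which acts on $S_a$ by a scalar $\langle L\rangle_a$. Up to normalization, the colored Alexander invariant of $L$ is
\[
\frac{\sin(\pi(a+1)/r)}{\sin(\pi(a+1))}\,\langle L\rangle_a,
\]
see~\cite{ado} and~\cite{gpt}.

We turn a diagram of this tangle into a morphism $w_L\in\End(a)$ of $\Web$. A strand of color $S_b$ gets the label $b$ where it points up and $b^*$ where it points down. Maxima and minima become thick caps and cups. Crossings are expanded by Proposition~\ref{prop-braid}, with the scalars $(-1)^jq^{\frac{ab}{2}-j(a+b-j+1)}$ inverted for the opposite crossing.

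\begin{corollary}
The relations of Definition~\ref{defn-web} reduce $w_L$ to $\langle L\rangle_a\,\I$.
\end{corollary}

\begin{proof}
Identify $S_{b^*}$ with $S_b^*$ by $\cap_{b^*}$. Then $\cap_{b^*}$ and $\cup_{b^*}$ are the usual evaluation and coevaluation. By~\eqref{eq-pivot} we have $\omega_i=q^{(r-1)(b-2i)}$, so $\cup_b=\sum_iw_i^*\ot K^{r-1}w_i$. Thus $\cup_b$ and $\cap_b$ are the other two duality maps of the ribbon structure. Hence $\Gamma(w_L)=\langle L\rangle_a\,\I$, and Theorem~\ref{thm-main} applies.
\end{proof}

The reduction is effective. For generic $\delta$ we have $(\I_\delta\ot w_L)s_{\delta,a}=\langle L\rangle_a\,s_{\delta,a}$, and the proof of Proposition~\ref{prop-tame} computes the left-hand side one generator at a time. The Kirby colors of~\cite{cgp1} are linear combinations of typical modules, so the same calculus evaluates the surgery links used there.

\end{document}
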